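\documentclass{article}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\qed}{\hfill \rule{2.3mm}{2.3mm}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\uu}{\bar{u}_\ve}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{x/\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\const}{\mathrm{const}\,}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf Nonlinear periodic homogenization with localized defects:
A short proof by the classical implicit function theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
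\maketitle

\begin{abstract}
\noindent
We study Dirichlet problems for semilinear elliptic systems in two dimensions,
and for scalar equations in any dimension, of the form
$$
\dv\Big(\big(a(\x)+b(\x)\big)\nabla u+c(x,u)\Big)=d(x,u) \mbox{ in } \Omega,
$$
where $a$ is periodic, $b$ is a localized defect and the data are non-smooth.
L.~Recke proved existence, local uniqueness and $L^\infty$ convergence rates for
solutions near a non-degenerate solution of the homogenized problem. We give one
short proof of both of his theorems, including the rates.

After inversion of the principal part, the linearized operators converge in the
operator norm of a H\"older space, so the classical implicit function theorem
applies. What remains is a linear problem, which is settled by a single two-scale
computation. No Sobolev--Morrey spaces, $H$-convergence theorems, smoothing
operators or flux correctors are needed. For scalar equations the proof also
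gives better rates.
\end{abstract}

\section{Introduction}

The subject of this paper is the boundary value problem
\begin{equation}
\label{BVP}
\left.
\begin{array}{l}
\dv\Big(\big(a(\x)+b(\x)\big)\nabla u(x)+c(x,u(x))\Big)=d(x,u(x))
\mbox{ in } \Omega,\\
u(x)=0 \mbox{ on } \partial\Omega
\end{array}
\right\}
\end{equation}
with small $\ve>0$. It describes a periodic medium $a$ perturbed by a localized
defect $b$, cf.~\cite{Blanc}. The unknown $u$ maps $\Omega\subset\R^N$ into $\R^n$.
Its gradient takes values in the Euclidean space $\M:=\R^{n\times N}$, and the
divergence acts row by row. The coefficients are linear maps of $\M$, not
necessarily symmetric: $(a\xi)^\alpha_i=a^{\alpha\beta}_{ij}\xi^\beta_j$, with
summation over repeated indices here and below. The standing assumptions are
\begin{align}
\label{Omass}
&\Omega \mbox{ is a bounded Lipschitz domain in } \R^N,\ N\ge1,\\
\label{aass}
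&a,b\in L^\infty(\R^N;\LL(\M)), \mbox{ and $a$ is $\Z^N$-periodic},\\
\label{mon}
&a\xi\cdot\xi\ge\mu|\xi|^2 \mbox{ and } (a+b)\xi\cdot\xi\ge\mu|\xi|^2
\mbox{ a.e., for some $\mu>0$ and all $\xi\in\M$},\\
\label{diffass}
&u\in\R^n\mapsto(c(\cdot,u),d(\cdot,u))\in L^\infty(\Omega;\M\times\R^n)
\mbox{ is of class } C^1,
\end{align}
where $c$ and $d$ denote the representatives which are continuous in $u$.
In addition, one of the following two conditions has to hold:
\begin{align}
\label{sys}
&N=2 \mbox{ and } b\in L^1(\R^2;\LL(\M)),\\
\label{scal}
&n=1 \mbox{ and $b$ has compact support}.
\end{align}
In case \eqref{scal} the first inequality in \eqref{mon} follows from the second,
since $b$ vanishes on some period cell.

Let $Y:=(0,1)^N$, and let $e_1,\ldots,e_{nN}$ be the standard basis of $\M$.
The correctors $v_k\in W^{1,2}_{\rm loc}(\R^N;\R^n)$ are the solutions, given by
the Lax--Milgram lemma, of the cell problems
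\begin{equation}
\label{cell}
\dv\big(a(e_k+\nabla v_k)\big)=0 \mbox{ in } \R^N,\quad
v_k \mbox{ is $\Z^N$-periodic},\quad \int_Yv_k\,dy=0.
\end{equation}
They determine the homogenized tensor $\hat a\in\LL(\M)$ by
\begin{equation}
\label{hatA}
\hat ae_k:=\int_Ya(e_k+\nabla v_k)\,dy.
\end{equation}
The homogenized problem and its linearization at a function $u_0$ read
\begin{align}
\label{hom}
&\dv\big(\hat a\nabla u+c(x,u)\big)=d(x,u) \mbox{ in } \Omega,
&&u=0 \mbox{ on } \partial\Omega,\\
\label{lin}
&\dv\big(\hat a\nabla u+\partial_uc(x,u_0)u\big)=\partial_ud(x,u_0)u
\mbox{ in } \Omega, &&u=0 \mbox{ on } \partial\Omega.
\end{align}
Function spaces are taken over $\Omega$ unless another domain is shown, target
spaces are omitted, and $\|\cdot\|_p$ is the norm of $L^p$. A weak solution of
\eqref{BVP} or \eqref{hom} is a function in $W_0^{1,2}\cap L^\infty$ which
satisfies the equation in the sense of distributions. For \eqref{lin} only
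$u\in W_0^{1,2}$ is required.

\begin{theorem}
\label{main}
Assume \eqref{Omass}--\eqref{diffass} and one of \eqref{sys}, \eqref{scal}.
Let $u_0$ be a weak solution of \eqref{hom} for which $u=0$ is the only weak
solution of \eqref{lin}.

(i) There are $\ve_0,\delta>0$ such that, for every $\ve\in(0,\ve_0]$, problem
\eqref{BVP} has exactly one weak solution $u_\ve$ with
$\|u_\ve-u_0\|_\infty\le\delta$. These solutions satisfy
$\|u_\ve-u_0\|_\infty\to0$ as $\ve\to0$.

(ii) If $u_0\in W^{2,p_0}$ for some $p_0>N$, then
\begin{equation}
\label{rate}
\|u_\ve-u_0\|_\infty=O(\ve^\la) \mbox{ as } \ve\to0
\end{equation}
for some $\la>0$. If moreover $b$ has compact support, in particular if $b=0$,
then \eqref{rate} holds for every $\la\in(0,1/N)$.

(iii) If $u_0\in W^{2,p_0}$ for some $p_0>N$ and \eqref{scal} holds, then
\eqref{rate} holds for every $\la\in(0,1)$, and for $\la=1$ if $b=0$.
\end{theorem}

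Parts (i) and (ii) contain the two main results of Recke
\cite[Theorems 1.1 and 1.2]{III}, which correspond to the cases \eqref{sys} and
\eqref{scal}. Our purpose is to simplify their proof. Part (iii) is a by-product;
it answers the question about the rate $O(\ve)$ raised in \cite[Remark 1.7]{III}.

The idea is to write \eqref{BVP} as $u=K_\ve C(u)$, where $K_\ve$ is the inverse
of the principal part and $C$ collects the nonlinear terms, and to consider this
equation in a H\"older space. Since $C$ is $C^1$ already on $L^\infty$, its
derivative $C'(u_0)$ is compact on the H\"older space. Pointwise convergence of
$K_\ve$ therefore implies \emph{norm} convergence of $K_\ve C'(u_0)$, and this is
what the classical implicit function theorem requires.

\begin{remark}\rm
The proof in \cite{III}, which builds on work of Nefedov and Recke \cite{II},
keeps the equation in differential form, where the linearizations do not converge
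in norm. It uses a generalized implicit function theorem, whose uniform
invertibility hypothesis is verified by contradiction with the help of an
$H$-convergence theorem. Systems are treated in Sobolev spaces and scalar
equations in Sobolev--Morrey spaces, and discrepancies are estimated for three
families of approximate solutions.

The later paper \cite{H} gives a streamlined proof of (i) for general
$H$-convergent coefficients, and so already removes the assumption
$u_0\in W^{2,p_0}$ from the existence statement of \cite[Theorem 1.2]{III}.
It retains the contradiction argument and both scales of spaces. It takes
$H$-convergence as a hypothesis, and it gives no rates.

Below, both cases are treated at once, and one computation (Lemma \ref{linear})
gives the convergence as well as the rates. No homogenization theorem is quoted.
Besides textbook facts we use only the classical regularity estimates collected
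in Theorem \ref{reg}.
\end{remark}

\begin{remark}\rm
Several ingredients are borrowed. The comparison function $K_\ve C(u_0)$ is the
approximate solution of \cite{H}. For $N=1$ the fixed point form appears in
\cite{ODE}, in the space $C([0,1])$, where the derivatives converge only
pointwise. Gaining norm convergence from compactness is a standard device in the
approximation of operator equations, see \cite{Anselone,BRR}. The two-scale
ansatz with a cut-off is classical \cite{Ben,Shen}, and defects in $L^1$ are
estimated by H\"older's inequality as in \cite{III}.

Lemma \ref{shift} is usually derived from the boundedness of flux correctors.
We prove it directly by averaging over shifts, in the spirit of Zhikov and
Pastukhova \cite{ZP}, starting from a bound found in \cite[Remark 2.1]{KLS}.
For linear equations without defects, the maximum principle argument for (iii)
is known, see \cite[Section 2.4]{Ben} and \cite[Section 3.1]{KLS}.
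\end{remark}

Section \ref{secabstract} contains the abstract nonlinear argument. In Section
\ref{seci} we solve the linear problem and deduce part (i). The rates are read
off in Section \ref{secii}. Throughout, ``const'' stands for constants which are
independent of $\ve\in(0,1]$.

\section{An abstract consequence of the implicit function theorem}
\label{secabstract}

We recall the classical implicit function theorem with its usual proof, because
we need the error bound which comes with it.

\begin{theorem}
\label{ift}
Let $U$ be a Banach space, $u_0\in U$, $F_\ve\in C^1(U;U)$ for $\ve>0$, and let
$J\in\LL(U)$ be bijective. Assume that
$$
\|F_\ve(u_0)\|_U+\|F_\ve'(u)-J\|_{\LL(U)}\to0
\mbox{ as } \ve+\|u-u_0\|_U\to0.
$$
Then there is $r>0$ such that, for all small $\ve$, the map $F_\ve$ has exactly
one zero $u_\ve$ in $\BB:=\{u\in U:\|u-u_0\|_U\le r\}$, and
\begin{equation}
\label{err}
\|u_\ve-w\|_U\le2\|J^{-1}F_\ve(w)\|_U \mbox{ for all } w\in\BB.
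\end{equation}
\end{theorem}
{\bf Proof }
Put $G_\ve(u):=u-J^{-1}F_\ve(u)$. For a suitable $r$ and all small $\ve$ we have
$\|G_\ve'\|_{\LL(U)}\le1/2$ on $\BB$ and $\|G_\ve(u_0)-u_0\|_U\le r/2$. So $G_\ve$
is a contraction of $\BB$ into itself. Its fixed point satisfies
$\|u_\ve-w\|_U\le\frac12\|u_\ve-w\|_U+\|G_\ve(w)-w\|_U$.
\qed

\begin{corollary}
\label{cor}
Let $U,V,W$ be Banach spaces, with $U$ compactly embedded into $W$. Let
$C\in C^1(W;V)$, $u_0\in U$ and $K_\ve\in\LL(V;U)$, $\ve\ge0$, satisfy
\begin{align}
\label{bounded}
&\rho:=\sup\nolimits_{\ve\ge0}\|K_\ve\|_{\LL(V;U)}<\infty,\\
\label{pointwise}
&\|K_\ve\phi-K_0\phi\|_U\to0 \mbox{ as } \ve\to0, \mbox{ for each } \phi\in V,\\
\label{nondeg}
&u_0=K_0C(u_0), \mbox{ and } J:=I-K_0C'(u_0) \mbox{ is injective on } U.
\end{align}
Then there is $\delta>0$ such that, for all small $\ve$, the equation
$u=K_\ve C(u)$ has exactly one solution $u_\ve\in W$ with
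$\|u_\ve-u_0\|_W\le\delta$. With $w_\ve:=K_\ve C(u_0)$ one has
\begin{equation}
\label{apriori}
\|u_\ve-u_0\|_W\le\const\|w_\ve-u_0\|_W\to0 \mbox{ as } \ve\to0.
\end{equation}
\end{corollary}
{\bf Proof }
Put $F_\ve(u):=u-K_\ve C(u)$ for $u\in U$. Then $F_\ve(u_0)=u_0-w_\ve\to0$ in $U$.
The operator $C'(u_0):U\to V$ is compact, so $J$ is bijective by the Fredholm
alternative. By \eqref{bounded}, the convergence \eqref{pointwise} is uniform on
compact subsets of $V$. Hence, as $\ve+\|u-u_0\|_U\to0$,
$$
\|F_\ve'(u)-J\|_{\LL(U)}\le\rho\|C'(u)-C'(u_0)\|_{\LL(U;V)}
+\|(K_\ve-K_0)C'(u_0)\|_{\LL(U)}\to0.
$$
Theorem \ref{ift} now provides $r$, $\BB$ and $u_\ve$.

For small $\ve$ we have $\|w_\ve-u_0\|_U\le r/2$, so we may take $w=w_\ve$ in
\eqref{err}. Since $F_\ve(w_\ve)=K_\ve(C(u_0)-C(w_\ve))$ and $C$ is Lipschitz near
$u_0$ in $W$, we obtain $\|u_\ve-w_\ve\|_U\le\const\|w_\ve-u_0\|_W$. This proves
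\eqref{apriori}.

Finally, choose $\delta$ such that $\rho\|C(u)-C(u_0)\|_V\le r/2$ whenever
$\|u-u_0\|_W\le\delta$. For small $\ve$ this ball of $W$ contains $u_\ve$. Any
solution $u$ in it belongs to $U$ and satisfies $\|u-w_\ve\|_U\le r/2$. Hence it
lies in $\BB$ and equals $u_\ve$.
\qed

\section{Proof of Theorem \ref{main}(i)}
\label{seci}

\subsection{H\"older regularity for linear elliptic problems}

For $1<p<\infty$ and $p':=p/(p-1)$ let $W^{-1,p}$ be the Banach space of
distributions with finite norm
$$
\|\phi\|_{-1,p}:=\sup\{\langle\phi,\vp\rangle:\ \vp\in C_c^\infty,\
\|\nabla\vp\|_{p'}\le1\}.
$$
By the Hahn--Banach theorem, this norm is the minimum of $\|f\|_p$ over all $f$
with $\dv f=\phi$. By Poincar\'e's inequality, $L^p$ embeds into $W^{-1,p}$.

\begin{theorem}
\label{reg}
Let $N=2$ or $n=1$, and let $N<p<\infty$. Let $Lw:=\dv(m\nabla w)$, where
$m:\R^N\to\LL(\M)$ is measurable, $|m|\le M$ and $m\xi\cdot\xi\ge\mu|\xi|^2$ for
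all $\xi\in\M$. There are $\theta\in(0,1)$ and $\kappa>0$, depending only on
$\Omega,n,p,\mu,M$, with the following properties.

(a) If $w\in W_0^{1,2}$ and $Lw\in W^{-1,p}$, then
$\|w\|_{C^{0,\theta}(\overline\Omega)}\le\kappa\|Lw\|_{-1,p}$.

(b) If $w\in W^{1,2}_{\rm loc}(\R^N)$ and $Lw=0$ in $\R^N$, then $w$ is locally
H\"older continuous. For $N=2$, moreover, $w\in W^{1,q}_{\rm loc}(\R^2)$ with some
$q>2$.

(c) If $n=1$, $w\in W^{1,2}\cap C(\overline\Omega)$ and $Lw\in W^{-1,p}$, then
$\|w\|_\infty\le\max_{\partial\Omega}|w|+\kappa\|Lw\|_{-1,p}$.

For $N=1$ the spaces $W_0^{1,2}$ and $W^{1,2}$ may be replaced by $W_0^{1,1}$ and
$W^{1,1}$.
\end{theorem}

For $n=1$, $N\ge2$ these are the De Giorgi--Nash estimates and the weak maximum
principle \cite[Theorems 8.16, 8.24 and 8.29]{GT}. For systems with $N=2$ they
follow from the embedding $W^{1,q}\subset C^{0,1-2/q}$ and from Meyers' estimate
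\cite{M} for $q>2$ close to $2$. Its global form
$\|\nabla w\|_q\le\const\|Lw\|_{-1,q}$ is in
\cite[Theorems 1 and 2, Remark 14]{G}, and its interior form is in
\cite[Chapter V]{Gia}.

The case $N=n=1$ is elementary. Here $Lw=f'$ means $w'=(f+\gamma)/m$ with
$\gamma\in\R$. For zero boundary values, $\int_\Omega w'dx=0$ gives
$|\gamma|\le\const\|f\|_p$, hence $\|w'\|_p\le\const\|f\|_p$ and (a). Solutions of
$Lw=0$ are Lipschitz and monotone. This gives (b), and it gives (c) after
subtracting from $w$ such a solution with the same boundary values.

Assertion (c) is needed only for Theorem \ref{main}(iii).

\subsection{Abstract setting for problem \eqref{BVP}}

Put $a_\ve(x):=a(\x)+b(\x)$ for $\ve>0$, $a_0:=\hat a$, and
$L_\ve u:=\dv(a_\ve\nabla u)$. For $\xi=\xi_ke_k$ and $v=\xi_kv_k$, testing
\eqref{cell} with $v$ gives
$$
\hat a\xi\cdot\xi=\int_Ya(\xi+\nabla v)\cdot(\xi+\nabla v)\,dy\ge\mu|\xi|^2.
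$$
So the tensors $a_\ve$, $\ve\ge0$, are uniformly bounded and uniformly elliptic.
By the Lax--Milgram lemma, the inverses $K_\ve:=L_\ve^{-1}:W^{-1,2}\to W_0^{1,2}$
exist and are uniformly bounded. Take $\theta$ from Theorem \ref{reg} with
$p=N+1$, and set
$$
U:=C^{0,\theta/2}(\overline\Omega),\quad V:=W^{-1,N+1},\quad W:=L^\infty,\quad
C(u):=d(\cdot,u)-\dv c(\cdot,u).
$$
The embeddings $C^{0,\theta}(\overline\Omega)\subset U\subset W$ are compact by the
Arzel\`a--Ascoli theorem. We have $V\subset W^{-1,2}$, and Theorem \ref{reg}(a)
yields
\begin{equation}
\label{Kbound}
\|K_\ve\phi\|_{C^{0,\theta}(\overline\Omega)}\le\kappa\|\phi\|_V
\mbox{ for all } \ve\ge0 \mbox{ and } \phi\in V.
\end{equation}
This implies \eqref{bounded}.

By \eqref{diffass}, the derivatives $\partial_uc(x,\cdot)$ and
$\partial_ud(x,\cdot)$ are bounded and uniformly continuous on bounded sets,
uniformly in $x$ outside a null set. Hence $C\in C^1(W;V)$, with
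$C'(u)w=\partial_ud(\cdot,u)w-\dv(\partial_uc(\cdot,u)w)$. A function $u\in W$ is a
weak solution of \eqref{BVP}, or of \eqref{hom} if $\ve=0$, exactly when
$u=K_\ve C(u)$. Likewise, every $u\in U$ with $u=K_0C'(u_0)u$ is a weak solution of
\eqref{lin}. So \eqref{nondeg} holds.

Thus part (i) follows from Corollary \ref{cor} once \eqref{pointwise} is verified.
Since $C(u_0)=L_0u_0$, estimate \eqref{apriori} then reads
\begin{equation}
\label{reduction}
\|u_\ve-u_0\|_\infty\le\const\|K_\ve L_0u_0-u_0\|_\infty.
\end{equation}
The rest of the paper concerns linear problems only.

\subsection{Approximate solutions to the linear problem}

Put $P_k:=e_k+\nabla v_k$ and $g_k:=aP_k-\hat ae_k$. By \eqref{cell} and
\eqref{hatA}, the periodic fields $g_k$ are divergence free and have mean value
zero. Theorem \ref{reg}(b) applies to the functions $y\mapsto e_ky+v_k(y)$, whose
gradients are $P_k$. By periodicity, the $v_k$ are therefore bounded and H\"older
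continuous on $\R^N$, with some exponent $\sigma\in(0,1)$. If $N=2$, then also
$P_k\in L^q(Y)$ for some $q>2$.

\begin{lemma}
\label{shift}
Let $N<p<\infty$, and let $g$ be one of the fields $g_k$. Then
$$
\|\dv\big(\psi\,g(\cdot/\ve)\big)\|_{-1,p}\le\const\ve\|\nabla\psi\|_p
\mbox{ for all scalar } \psi\in W^{1,p}.
$$
\end{lemma}
{\bf Proof }
By Caccioppoli's inequality, the quadratic mean of $P_k$ over a ball of radius $t$
is at most $\const t^{-1}$ times the oscillation of $e_ky+v_k(y)$ on the doubled
ball. Consequently
\begin{equation}
\label{mean}
\int_Y|g(y+tz)|\,dz\le\const t^{\sigma-1}
\mbox{ for all } y\in\R^N \mbox{ and } t\in(0,1].
\end{equation}
Smooth functions are dense in $W^{1,p}$, which embeds into $L^\infty$, so we may
assume that $\psi$ is smooth. Let $g^1,\ldots,g^N$ be the columns of $g$. For
$\vp\in C_c^\infty$ we have to estimate $T(0)$, where
$$
T(z):=\int_\Omega g^i(\x+z)\cdot\psi(x)\,\partial_i\vp(x)\,dx,\quad z\in\R^N.
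$$
Being a convolution, $T$ is smooth, and $\int_YT\,dz=0$ because $g$ has mean value
zero. Since $\dv g=0$, we have
$\int_\Omega g^i(\x+z)\cdot\partial_i(\psi\,\partial_j\vp)\,dx=0$. Therefore
\begin{align*}
\partial_jT(z)
&=-\ve\int_\Omega g^i(\x+z)\cdot\partial_j(\psi\,\partial_i\vp)\,dx\\
&=\ve\int_\Omega g^i(\x+z)\cdot
(\partial_i\psi\,\partial_j\vp-\partial_j\psi\,\partial_i\vp)\,dx.
\end{align*}
Insert this into
$T(0)=\int_Y(T(0)-T(z))\,dz=-\int_0^1\int_Yz\cdot\nabla T(tz)\,dz\,dt$
and integrate first in $z$. By \eqref{mean} we get
$$
|T(0)|\le\const\ve\int_0^1t^{\sigma-1}dt\int_\Omega|\nabla\psi||\nabla\vp|\,dx
\le\const\ve\|\nabla\psi\|_p\|\nabla\vp\|_{p'},
$$
which is the claim.
\qed

\begin{lemma}
\label{linear}
Let $u\in W^{2,p_0}\cap W_0^{1,2}$ with $p_0>N$. Then
$\|K_\ve L_0u-u\|_\infty=O(\ve^\la)$ for some $\la>0$. If $b$ has compact support,
this holds for every $\la\in(0,1/N)$.
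\end{lemma}
{\bf Proof }
Fix $p\in(N,p_0)$, and note that $u$ and $\nabla u$ are continuous on
$\overline\Omega$. For a closed set $\Sigma\subset\R^N$, to be chosen below, put
$$
\eta(x):=\min\{1,\dist(x,\Sigma)/\ve\},\qquad
\Omega_\ve:=\{x\in\Omega:\eta(x)<1\},
$$
with $\eta:=1$ if $\Sigma$ is empty. Write $\eta\nabla u=\psi_ke_k$ with scalar
functions $\psi_k\in W^{1,p}$, and define
$$
\uu(x):=u(x)+\ve\psi_k(x)v_k(\x).
$$
This function is continuous on $\overline\Omega$. It belongs to
$W^{1,\min\{2,p\}}$, which is $W^{1,2}$ unless $N=1$. Since $|\nabla\eta|\le1/\ve$,
and $\nabla\eta=0$ a.e.\ in $\Omega\setminus\Omega_\ve$, we have
\begin{align}
\label{close}
&\|\uu-u\|_\infty\le\const\ve,\\
\label{cut}
&\|(1-\eta)\nabla u\|_p+\ve\|\nabla\psi_k\|_p
\le\const\big(\ve+|\Omega_\ve|^{1/p}\big),
\end{align}
with constants independent of $\Sigma$. The product rule gives
$$
\nabla\uu=\psi_kP_k(\cdot/\ve)+R,\qquad
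R:=(1-\eta)\nabla u+\ve\,v_k(\cdot/\ve)\otimes\nabla\psi_k.
$$
Using $aP_k=g_k+\hat ae_k$, we obtain
$$
a_\ve\nabla\uu-\hat a\nabla u
=\psi_kg_k(\cdot/\ve)+\big[a_\ve R-(1-\eta)\hat a\nabla u\big]
+\psi_k\,(bP_k)(\cdot/\ve).
$$
We take the divergence, apply Lemma \ref{shift} to the first term, and estimate
the other two in $L^p$. With \eqref{cut} this yields
\begin{equation}
\label{disc}
\|L_\ve\uu-L_0u\|_{-1,p}\le\const\Big(\ve+|\Omega_\ve|^{1/p}
+\sum_k\|\eta\,(bP_k)(\cdot/\ve)\|_p\Big).
\end{equation}
If $\Sigma\supset\partial\Omega$, then $\uu$ vanishes on $\partial\Omega$. So
Theorem \ref{reg}(a) applies to $w=\uu-K_\ve L_0u$, and together with
\eqref{close} it gives
\begin{equation}
\label{final}
\|K_\ve L_0u-u\|_\infty\le\const\big(\ve+\|L_\ve\uu-L_0u\|_{-1,p}\big).
\end{equation}

Suppose that $b$ has compact support. Then we cut off the defect along with the
boundary, that is, we take $\Sigma:=\partial\Omega\cup\ve\supp b$. The sum in
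\eqref{disc} vanishes, and $|\Omega_\ve|=O(\ve)$ because $\Omega$ is Lipschitz.
Hence the right-hand side of \eqref{final} is $O(\ve^{1/p})$, and $p$ may be taken
arbitrarily close to $N$.

Otherwise \eqref{sys} holds. We take $\Sigma:=\partial\Omega$ and $p<q$, and define
$s\in(2,\infty)$ by $1/s=1/p-1/q$. The norms $\|P_k(\cdot/\ve)\|_q$ are bounded by
periodicity, and $b\in L^1(\R^2)\cap L^\infty(\R^2)\subset L^s(\R^2)$. Therefore
$$
\|(bP_k)(\cdot/\ve)\|_p\le\|b(\cdot/\ve)\|_s\|P_k(\cdot/\ve)\|_q
\le\const\ve^{2/s}.
$$
Again $|\Omega_\ve|=O(\ve)$, so the claim holds with $\la=\min\{1/p,2/s\}$.
\qed

\subsection{Verification of \eqref{pointwise}}

The operators $K_\ve L_0-I$ are uniformly bounded from $W_0^{1,2}$ into $L^2$. By
Lemma \ref{linear} they tend to zero pointwise on the dense subspace $C_c^\infty$,
and hence on all of $W_0^{1,2}$. Applying them to $K_0\phi$ with $\phi\in V$, we
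get $K_\ve\phi\to K_0\phi$ in $L^2$. By \eqref{Kbound} the family $K_\ve\phi$ is
relatively compact in $U$, so the convergence takes place in $U$. This is
\eqref{pointwise}, and Theorem \ref{main}(i) and \eqref{reduction} are proved.
\qed

\section{Proof of Theorem \ref{main}(ii) and (iii)}
\label{secii}

Part (ii) is \eqref{reduction} combined with Lemma \ref{linear} for $u=u_0$.

For part (iii) no cut-off at the boundary is needed. Take $u=u_0$, $p\in(N,p_0)$
and $\Sigma:=\ve\supp b$ in \eqref{close} and \eqref{disc}. The sum in \eqref{disc}
vanishes again. The function $w=\uu-K_\ve L_0u_0$ is continuous on
$\overline\Omega$, and $|w|=|\uu-u_0|\le\const\ve$ on $\partial\Omega$. Hence
Theorem \ref{reg}(c) gives
$$
\|K_\ve L_0u_0-u_0\|_\infty\le\const\big(\ve+|\Omega_\ve|^{1/p}\big).
$$
Now $|\Omega_\ve|=O(\ve^N)$, so \eqref{reduction} yields \eqref{rate} with
$\la=N/p$, which is arbitrarily close to $1$. If $b=0$, then $\Omega_\ve$ is empty,
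and we get $\la=1$.
\qed

\end{document}
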